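# A short proof of the Denis–Martini superreplication theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Denis and Martini proved that, for an arbitrary family of martingale laws with controlled quadratic variation, the quasi-sure superreplication price is a supremum of expectations under laws of the same kind. We give a short proof from textbook results. One explicit hedge, built from a quartic polynomial, superreplicates a function with compact sublevel sets. This forces every linear pricing functional to be a measure on path space. The proof covers all bounded continuous claims and does not need the Hölder assumption of the original. A separate example answers a question of Denis and Martini about the dual set.

## 1. The theorem

### 1.1 Setting

We use the setting of [DM]. Let $\Omega=\{\omega\in C[0,T]:\omega(0)=0\}$, with the uniform norm. Let $B$ be the coordinate process, $(\mathcal F_t)$ its filtration, and $B^*=\sup_t|B_t|$.

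Fix finite measures $\underline\mu\le\overline\mu$ on $[0,T]$ with continuous distribution functions $\underline\mu_t$, $\overline\mu_t$. We allow $\underline\mu=0$. Let $\mathbf M$ be the set of probabilities under which $B$ is a martingale and
$$d\underline\mu_t\le d\langle B\rangle_t\le d\overline\mu_t\quad\text{a.s.}$$
This is Hypothesis $H(\underline\mu,\overline\mu)$ of [DM]. Fix an **arbitrary** nonempty set $\mathbf P\subset\mathbf M$, and put
$$\|u\|^2=\sup_{P\in\mathbf P}E_Pu^2,\qquad \|h\|_{\mathcal H}^2=\sup_{P\in\mathbf P}E_P\int_0^Th_r^2\,d\overline\mu_r .$$

A set is *polar* if it is contained in open sets $O$ with $\sup_{P\in\mathbf P}P(O)$ arbitrarily small. *Quasi-surely* (q.s.) means outside a polar set. Let $\mathcal L$ be the completion of $C_b(\Omega)$ for $\|\cdot\|$. An element $u\in\mathcal L$ is identified with the q.s. limit of any sequence $u_n\in C_b(\Omega)$ with $\|u_n-u\|\le4^{-n}$.

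An *elementary strategy* is a finite sum of processes $k1_{(s,t]}$, where $k$ is bounded, continuous and $\mathcal F_s$-measurable. Its gain $I(h)$ is the corresponding sum of the terms $k(B_t-B_s)$. Let $\mathcal H$ be the completion of the elementary strategies for $\|\cdot\|_{\mathcal H}$. Itô's isometry gives $\|I(h)\|\le\|h\|_{\mathcal H}$, so $I$ extends to a contraction $\mathcal H\to\mathcal L$. Under each $P\in\mathbf P$, the gain $I(h)$ is the Itô integral and has mean zero.

The *superreplication price* of $f\in\mathcal L$ is
$$\Lambda(f)=\inf\{a\in\mathbb R:\ f\le a+I(h)\text{ q.s. for some }h\in\mathcal H\}.$$

Finally, let $V\supset C_b(\Omega)$ be the vector lattice of continuous functions $f$ such that $f/(1+(B^*)^2)$ is bounded.

> **Theorem.** There is a set $\mathbf P''$ with $\mathbf P\subset\mathbf P''\subset\mathbf M$ such that
> $$\Lambda(f)=\max_{Q\in\mathbf P''}E_Qf\qquad\text{for every }f\in V.$$
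> In particular, if $\mathbf P=\mathbf M$, then $\Lambda(f)=\max_{Q\in\mathbf M}E_Qf$.

### 1.2 Previous results

Denis and Martini [DM, Theorems 3.1 and 6.1] proved these formulas, with a supremum, for $f$ in a class $\Gamma\subset C_b(\Omega)$. Their proof assumes that $\overline\mu$ is Hölder continuous. It represents pricing functionals by measures on the Stone–Čech compactification of $\Omega$. It then extends $B$ to that space, constructs a continuous modification, estimates its bracket, and transfers its law back to $\Omega$. The class $\Gamma$ is defined as the set of claims whose expectations survive the transfer. Three separate arguments show that it contains cylindrical claims, functions of a time integral, and functions of the maximum.

Later dualities follow three routes.

* **Nonlinear PDE.** Building on Peng's $G$-expectation and on [DHP], Soner, Touzi and Zhang [STZ] and Song [S] treat the full uncertain volatility model with constant bounds. They cover all bounded continuous claims and obtain optimal hedges. The proofs use regularity theory for fully nonlinear parabolic equations.
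* **Dynamic programming.** Neufeld and Nutz [NN], Possamaï, Royer and Touzi [PRT], and Nutz [N] treat measurable claims, using analytic sets and measurable selection. They need a family that is stable under conditioning and pasting, and they allow more strategies than $\mathcal H$.
* **Pathwise duality.** Bartl, Kupper, Prömel and Tangpi [BKPT], Bartl, Kupper and Neufeld [BKN], and Cheridito, Kiiski, Prömel and Soner [CKPS] use functional analysis. Their hedges must work on a prescribed set of paths, and their gains are lower limits of simple integrals.

These results go beyond [DM] in several directions. None is stated for the price $\Lambda$ with an arbitrary family $\mathbf P$, and I know of no proof in that generality other than the original one.

### 1.3 What is new

The main contribution is the proof in Section 2. It stays on $\Omega$ and treats all claims at once. It needs no compactification, PDE, dynamic programming or minimax theorem, and it uses no result from the papers above.

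The statement is also stronger than that of [DM]: the class $\Gamma$ is replaced by $V$, the Hölder assumption is removed, and the supremum is attained. Section 3, which the proof does not need, shows that $\mathbf P''$ cannot in general be replaced by the martingale measures that do not charge polar sets. This was left open in [DM, Section 3].

Several ideas are borrowed. The Hahn–Banach starting point and the superreplication of powers of increments are in [DM]. Growth functions with compact sublevel sets and Daniell–Stone arguments are used in [BKPT, BKN]. In [BKN, Proposition 2.16], fourth-moment bounds yield an integrable function of this kind. A series of hedges is used to prove tightness, in a weaker topology, in [CKPS]. The dyadic estimate is Kolmogorov's chaining. What shortens the proof is that such a growth function can be superreplicated explicitly within $\mathcal H$, before any duality is known.

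We use Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality, the Doob–Meyer decomposition (see [K] for all three), the Hahn–Banach theorem, and the following result.

**Daniell–Stone theorem** [D, Theorem 4.5.2]. *Let $V$ be a vector lattice of real functions containing the constants. Let $\lambda$ be a positive linear functional on $V$ with $\lambda(1)=1$, such that $\lambda(g_j)\to0$ whenever $g_j\downarrow0$ pointwise. Then there is a probability $Q$ on $\sigma(V)$ with $V\subset L^1(Q)$ and $\lambda=E_Q$ on $V$.*

## 2. Proof

The letter $C$ denotes finite constants that may change from line to line.

### 2.1 Two routine facts

By the BDG inequality, for $p\ge1$ and $P\in\mathbf P$,
$$E_P\sup_{s\le r\le t}|B_r-B_s|^p\le C_p(\overline\mu_t-\overline\mu_s)^{p/2}.\tag{1}$$
Truncating a function $u$ at $\pm N$ changes it by at most $u^2/N$. So if $\|u^2\|<\infty$, then $u$ is the $\|\cdot\|$-limit of its truncations. In particular $V\subset\mathcal L$, and this includes the elementary gains.

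Given $s<t$, write
$$X_r=B_r-B_s,\qquad v_r=\overline\mu_t-\overline\mu_r\qquad(s\le r\le t).$$

**Lemma 1.**

(a) *An element $u\in\mathcal L$ satisfies $u\ge0$ q.s. if and only if $u\ge0$ $P$-a.s. for all $P\in\mathbf P$.*

(b) *If $p$ is a polynomial and $k$ is bounded, continuous and $\mathcal F_s$-measurable, then $k\,p(X,v)1_{(s,t]}\in\mathcal H$.*

*Proof.* (a) Polar sets are null for every $P\in\mathbf P$. Conversely, suppose that $u\ge0$ a.s. under every $P\in\mathbf P$, and take $u_n\in C_b(\Omega)$ with $\|u_n-u\|\le4^{-n}$. Then $\|u_n^-\|\le4^{-n}$. By Chebyshev's inequality, the open set $\bigcup_{n\ge m}\{u_n^->2^{-n}\}$ has probability at most $\sum_{n\ge m}4^{-n}$ under every $P\in\mathbf P$. Hence $u_n^-\to0$ q.s., and $u\ge0$ q.s. (The same estimate, applied to differences of approximants, shows that the q.s. limit in Section 1.1 is well defined.)

(b) By (1) and Cauchy–Schwarz, the map $r\mapsto k\,p(X_r,v_r)$ is uniformly continuous on $[s,t]$ for $\|\cdot\|$. Freeze it at the left endpoints of a fine partition and truncate the finitely many values. The resulting elementary strategies converge to the given process, because $\|h\|_{\mathcal H}^2\le\overline\mu_T\sup_r\|h_r\|^2$. ∎

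By (a), we may replace "q.s." in the definition of $\Lambda$ by "$P$-a.s. for all $P\in\mathbf P$". We do so from now on. This also defines $\Lambda$ on Borel functions with values in $(-\infty,\infty]$.

### 2.2 The hedge

**Lemma 2.** *There is a lower semicontinuous function $Y:\Omega\to[1,\infty]$ such that $\{Y\le R\}$ is compact for every $R<\infty$, and*
$$(B^*)^4\le CY,\qquad\Lambda(Y)<\infty.$$

*Proof.* The function $t\mapsto t+\overline\mu_t$ is continuous and strictly increasing. Let $\pi_n$ divide $[0,T]$ into $2^n$ intervals over which it has equal increments. These partitions are nested. Each interval of $\pi_n$ has length and $\overline\mu$-measure at most $C2^{-n}$. Define
$$Y=1+\sum_{n\ge0}2^{n/2}\sum_{[s,t]\in\pi_n}(B_t-B_s)^4 .$$
As a sum of nonnegative continuous functions, $Y$ is lower semicontinuous.

*Compactness.* For $t\in[0,T]$, let $t_n$ be the last point of $\pi_n$ not exceeding $t$, and let $t_{-1}=0$. The points $t_{n-1}$ and $t_n$ are equal or adjacent in $\pi_n$, so $|B_{t_n}-B_{t_{n-1}}|\le2^{-n/8}Y^{1/4}$. Since $t_n\to t$, summing gives
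$$\sup_t|B_t-B_{t_n}|\le C2^{-n/8}Y^{1/4}\qquad(n\ge-1).$$
The case $n=-1$ gives $(B^*)^4\le CY$. The closed set $\{Y\le R\}$ is therefore bounded. For every $n$, it lies within $C2^{-n/8}R^{1/4}$ of a finite-dimensional space of step functions. So it is totally bounded, hence compact.

*Finite price.* Fix $s<t$ and put $\delta=\overline\mu_t-\overline\mu_s$. The polynomial
$$q(x,v)=x^4+6x^2v+3v^2$$
satisfies $q_v=\frac12q_{xx}=6(x^2+v)$. Under each $P\in\mathbf P$, Itô's formula for $q(X_r,v_r)$ gives
$$(B_t-B_s)^4=3\delta^2+I(h^{s,t})-6\int_s^t(X_r^2+v_r)\,(d\overline\mu_r-d\langle B\rangle_r)\ \le\ 3\delta^2+I(h^{s,t}),\tag{2}$$
where $h^{s,t}=(4X^3+12Xv)1_{(s,t]}$. This strategy belongs to $\mathcal H$ by Lemma 1(b). By (1), $\|h_r^{s,t}\|\le C\delta^{3/2}$ for all $r$, so $\|h^{s,t}\|_{\mathcal H}\le C\delta^2$.

Add the inequalities (2) with the weights that define $Y$. At level $n$, both the initial capital and the $\mathcal H$-norm of the strategy are at most
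$$C\cdot2^{n/2}\cdot2^n\cdot4^{-n}=C2^{-n/2}.$$
So the capitals sum to some $a<\infty$, and the strategies sum in $\mathcal H$ to some $h$. Under each $P\in\mathbf P$, the gains of the partial sums converge to $I(h)$ in $L^2(P)$. Hence $Y\le1+a+I(h)$ $P$-a.s. ∎

### 2.3 Proof of the Theorem

The functional $\Lambda$ is monotone, subadditive and positively homogeneous, and $\Lambda(a)=a$ for constants. It is finite on $V$. Indeed, gains have mean zero and each $g\in V$ is at most a multiple of $Y$, so
$$-\infty<E_Pg\le\Lambda(g)\le C\Lambda(Y)<\infty\qquad(P\in\mathbf P).$$
Define
$$\mathbf P''=\{Q\text{ a Borel probability on }\Omega:\ V\subset L^1(Q)\text{ and }E_Qg\le\Lambda(g)\text{ for all }g\in V\}.$$
We have just seen that $\mathbf P\subset\mathbf P''$.

**Step 1: if $g_j\in V$ and $g_j\downarrow0$ pointwise, then $\Lambda(g_j)\to0$.**

Fix $\varepsilon>0$. The sets $F_j=\{\varepsilon Y\le g_j\}$ are closed and decreasing. Their intersection is empty because $Y\ge1$. By Lemma 2, $g_1\le C\sqrt Y$, so they all lie in the compact set $\{Y\le C^2/\varepsilon^2\}$. Hence $F_j$ is empty for large $j$, and then $0\le\Lambda(g_j)\le\varepsilon\Lambda(Y)$.

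**Step 2: for each $f\in V$ there is $Q\in\mathbf P''$ with $E_Qf=\Lambda(f)$.**

By Hahn–Banach, there is a linear functional $\lambda\le\Lambda$ on $V$ with $\lambda(f)=\Lambda(f)$. It is positive, since $g\le0$ implies $\lambda(g)\le\Lambda(g)\le0$. Also $\lambda(1)=1$, since $\lambda(\pm1)\le\pm1$. By Step 1, $\lambda(g_j)\to0$ whenever $g_j\downarrow0$. The Daniell–Stone theorem gives a probability $Q$ with $\lambda=E_Q$ on $V$. As $\sigma(V)$ is the Borel $\sigma$-field, $Q\in\mathbf P''$.

**Step 3: $\mathbf P''\subset\mathbf M$.**

Let $s<t$, and let $k\ge0$ be bounded, continuous and $\mathcal F_s$-measurable. Under every $P\in\mathbf P$,
$$kX_t=I(k1_{(s,t]}),\qquad kX_t^2=I(2kX1_{(s,t]})+k(\langle B\rangle_t-\langle B\rangle_s).$$
By Lemma 1(b) and the bounds on $\langle B\rangle$, each of the following elements of $V$ therefore has price at most $0$:
$$\pm kX_t,\qquad k\big(X_t^2-(\overline\mu_t-\overline\mu_s)\big),\qquad k\big((\underline\mu_t-\underline\mu_s)-X_t^2\big).$$
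So each has nonpositive expectation under any $Q\in\mathbf P''$. The functions $k$ are dense in the nonnegative cone of $L^1(\mathcal F_s,\nu)$ for every finite measure $\nu$. Thus
$$E_Q[B_t-B_s\mid\mathcal F_s]=0,\qquad \underline\mu_t-\underline\mu_s\le E_Q[(B_t-B_s)^2\mid\mathcal F_s]\le\overline\mu_t-\overline\mu_s .$$

It follows that $B$ is a square-integrable $Q$-martingale, and that $\overline\mu-\langle B\rangle$ and $\langle B\rangle-\underline\mu$ are continuous $Q$-submartingales of integrable variation. By continuity, they remain so in the usual augmentation of the filtration. Such a submartingale is nondecreasing: the martingale part of its Doob–Meyer decomposition is predictable and of finite variation, hence constant. Therefore $Q\in\mathbf M$.

Steps 2 and 3 and the definition of $\mathbf P''$ prove the Theorem. ∎

**Remark.** Any linear functional on $C_b(\Omega)$ dominated by $\Lambda$ extends, by Hahn–Banach, to one on $V$ dominated by $\Lambda$. As in Step 2, it is a probability on $\Omega$. So the measures that [DM] construct on the compactification are carried by $\Omega$, and their class $\Gamma$ is all of $C_b(\Omega)$.

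## 3. A question of Denis and Martini

Let $\mathbf P'$ be the set of martingale measures that do not charge polar sets. After their Theorem 3.1, Denis and Martini leave open whether $\mathbf P''$ can be taken to be $\mathbf P'$. It cannot.

**Proposition.** *Let $T=2$, $d\underline\mu=dt$ and $d\overline\mu=3\,dt$. There are a countable family $\mathbf P\subset\mathbf M$ and a bounded continuous function $f$ of $(B_1,B_2)$ such that $\Lambda(f)>\sup_{Q\in\mathbf P'}E_Qf$.*

*Proof.* For $\alpha,\beta\in[1,3]$, put
$$(S_{\alpha,\beta}\,\omega)(t)=\sqrt\alpha\,\omega(t\wedge1)+\sqrt\beta\,\big(\omega(t)-\omega(t\wedge1)\big).$$
Let $W_{\alpha,\beta}$ be the image of Wiener measure $W$ under $S_{\alpha,\beta}$. For $n\ge1$, set
$$\alpha_n=2-\tfrac1n,\qquad\beta_n=2+(-1)^n,\qquad P_n=(1-\tfrac1n)W_{\alpha_n,2}+\tfrac1nW_{\alpha_n,\beta_n}.$$
Take $\mathbf P=\{P_n:n\ge1\}$. Note that $P_n\to W_{2,2}$ weakly.

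The laws $N(0,1)$, $N(0,2)$, $N(0,3)$ are linearly independent. So there is $\psi\in C_b(\mathbb R)$ with $\int\psi\,dN(0,\beta)=\beta-2$ for $\beta=1,2,3$. Put
$$f=\tanh(B_1)\,\psi(B_2-B_1),\qquad m=\int(\tanh)^+\,dN(0,2)>0.$$

*(i) We show that $\Lambda(f)\ge2m$.* Suppose that $f\le a+I(h)$ q.s. Let $G=I(h1_{(0,1]})\in\mathcal L$, and take an $\mathcal F_1$-measurable version of it. Since $W_{\alpha_n,\beta_n}\le nP_n$, elementary approximations of $I(h)$ and $G$ also converge in $L^2(W_{\alpha_n,\beta_n})$. Conditioning on $\mathcal F_1$ under this martingale measure gives
$$(-1)^n\tanh B_1\le a+G.$$
This inequality holds $P_n$-a.s. too, because the two measures agree on $\mathcal F_1$.

Let $z_\pm=(\pm\tanh B_1-a-G)^+\in\mathcal L$. For each $z\in\mathcal L$ the sequence $E_{P_n}z$ converges, since this holds for $z\in C_b(\Omega)$ and is preserved by $\|\cdot\|$-limits. Now $E_{P_n}z_+=0$ for even $n$ and $E_{P_n}z_-=0$ for odd $n$, so both limits are zero. Take $P_n$-expectations in
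$$|\tanh B_1|\le a+G+z_++z_-$$
and let $n\to\infty$. Since $E_{P_n}G=0$, we get $2m\le a$.

*(ii) We exhibit a polar set.* The sets
$$J_N=\{(2,2)\}\cup\{(\alpha_n,2):n\ge1\}\cup\{(\alpha_n,\beta_n):n\le N\}$$
are compact. Let $J$ be their union. Let $A_{\alpha,\beta}$ be the Borel set of paths whose quadratic variation along the dyadic partitions equals $\alpha(t\wedge1)+\beta(t-1)^+$ at all dyadic $t$. Put $A=\bigcup_{(\alpha,\beta)\in J}A_{\alpha,\beta}$.

Since $W(A_{1,1})=1$, there is a compact set $K\subset A_{1,1}$ with $W(K)\ge1-1/N$. Then
$$\{S_{\alpha,\beta}\,\omega:(\alpha,\beta)\in J_N,\ \omega\in K\}$$
is a compact subset of $A$, and it has probability at least $1-2/N$ under every $P_n$. As $N$ is arbitrary, $\Omega\setminus A$ is polar.

*(iii) We show that $E_Qf\le m$ for $Q\in\mathbf P'$.* By (ii), under $Q$ we have $\langle B\rangle_t=\xi(t\wedge1)+\eta(t-1)^+$ for a random pair $(\xi,\eta)\in J$. Up to null sets, $\xi$ is $\mathcal F_{0+}$-measurable and $\eta$ is $\mathcal F_{1+}$-measurable. By Lévy's characterization, $S_{\xi,\eta}^{-1}B$ is a Brownian motion in the augmented filtration. So $B_1$ has law $N(0,\xi)$ given $\xi$, and $B_2-B_1$ has law $N(0,\eta)$ given $\mathcal F_{1+}$. Hence
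$$E_Qf=E_Q[(\eta-2)\tanh B_1].$$
On $\{\xi=2\}$ the integrand vanishes. On $\{\xi=\alpha_n\}$ we have $\eta-2\in\{0,(-1)^n\}$, so the integrand is at most $((-1)^n\tanh B_1)^+$. By symmetry and $\alpha_n\le2$, the conditional mean of this bound is at most $m$.

Therefore $\sup_{Q\in\mathbf P'}E_Qf\le m<2m\le\Lambda(f)$. ∎

## References

[BKN] D. Bartl, M. Kupper, A. Neufeld, Pathwise superhedging on prediction sets, *Finance Stoch.* 24 (2020), 215–248. arXiv:1711.02764.

[BKPT] D. Bartl, M. Kupper, D. J. Prömel, L. Tangpi, Duality for pathwise superhedging in continuous time, *Finance Stoch.* 23 (2019). arXiv:1705.02933.

[CKPS] P. Cheridito, M. Kiiski, D. J. Prömel, H. M. Soner, Martingale optimal transport duality, *Math. Ann.* 379 (2021). arXiv:1904.04644.

[D] R. M. Dudley, *Real Analysis and Probability*, Cambridge University Press, 2002.

[DHP] L. Denis, M. Hu, S. Peng, Function spaces and capacity related to a sublinear expectation: application to $G$-Brownian motion paths, *Potential Anal.* 34 (2011).

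[DM] L. Denis, C. Martini, A theoretical framework for the pricing of contingent claims in the presence of model uncertainty, *Ann. Appl. Probab.* 16 (2006), 827–852. arXiv:math/0607111.

[K] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002.

[N] M. Nutz, Robust superhedging with jumps and diffusion, *Stochastic Process. Appl.* 125 (2015). arXiv:1407.1674.

[NN] A. Neufeld, M. Nutz, Superreplication under volatility uncertainty for measurable claims, *Electron. J. Probab.* 18 (2013), no. 48.

[PRT] D. Possamaï, G. Royer, N. Touzi, On the robust superhedging of measurable claims, *Electron. Commun. Probab.* 18 (2013), no. 95.

[S] Y. Song, Some properties on $G$-evaluation and its applications to $G$-martingale decomposition, *Sci. China Math.* 54 (2011).

[STZ] H. M. Soner, N. Touzi, J. Zhang, Martingale representation theorem for the $G$-expectation, *Stochastic Process. Appl.* 121 (2011). arXiv:1001.3802.
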